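\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[a4paper, width = 15cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NAE}{\mathrm{NAE}}

\title{Interval colorings of graphs -- no-wait schedules\\ with a prescribed set of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In an interval coloring of a graph, the edges at each vertex receive distinct
consecutive integers. The interval spectrum of a graph records how many colors such
a coloring can have. Axenovich and Zheng showed that a spectrum may have many large
gaps. We determine all spectra of graphs of maximum degree $\Delta$, for every
$\Delta\geq 57$: they are exactly the finite sets of integers that are at least
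$\Delta$. Each such set is realized by a planar bipartite graph whose order is optimal
up to a constant factor. We also determine all spectra of cyclic interval colorings for
$\Delta\geq 89$. There the only further restriction is closure under divisors that are
at least $\Delta$. Finally, we show that interval colorability is NP-complete for
planar bipartite graphs of bounded degree.

In scheduling terms, every finite list of durations of at least $57$ time slots is
precisely the list of possible durations of some no-wait parent-teacher conference in
which nobody has more than $57$ meetings. Moreover, given a no-wait schedule whose
duration is linear in the number of participants, it is NP-hard to tell whether it is
optimal or whether $57$ slots would have been enough.
\end{abstract}

\section{Introduction}

Interval colorings go back to Asratian and Kamalian \cite{AK}. An edge-coloring
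$c\colon E(G)\to\Z$ of a graph $G$ is an {\it interval coloring} if the edges at every
vertex get distinct colors that are consecutive integers. A graph having such a
coloring is {\it interval colorable}. Graphs in this paper are finite, simple, and
connected, so the set $c(G)$ of all colors used is itself an interval.

If $G$ is bipartite and its edges are the meetings requested between parents and
teachers, then an interval coloring is a timetable in which nobody waits between two
meetings, and $|c(G)|$ is the duration of the conference. The possible durations form
the {\it interval spectrum}
$$S(G)=\{\,|c(G)| : c \text{ is an interval coloring of } G\,\}.$$
This set is finite, possibly empty, and none of its elements is smaller than the
maximum degree of $G$.

The spectrum is known for trees and complete bipartite graphs \cite{K}, for hypercubes
\cite{PKT}, and, by a recent preprint of Lin \cite{L}, for complete graphs of even
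order. In all these cases it is an interval. Sevastianov \cite{S} found a graph whose
spectrum has a {\it gap}, that is, a maximal nonempty run of missing integers between
two of its elements. The strongest result in this direction that we know of is the
following.

\begin{theorem}[Axenovich, Zheng \cite{AZ}]\label{old}
For all positive integers $k$ and $d$, some bipartite graph has a spectrum with exactly
$k$ gaps, each consisting of at least $d$ integers.
\end{theorem}

The graphs in Theorem \ref{old} have maximum degree growing with $k$ and $d$, and the
positions of the gaps are dictated by the construction. This leaves open which sets are
spectra, and whether bounded degree imposes any structure on them. Our main result
says that, apart from small degrees, the trivial restriction is the only one.

\begin{theorem}\label{main}
Let $\Delta\geq 57$ and let $S$ be a finite set of integers. There is a graph $G$ of
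maximum degree $\Delta$ with $S(G)=S$ if and only if every element of $S$ is at least
$\Delta$. In this case $G$ can be chosen planar and bipartite, with
$O(\max(S\cup\{\Delta\}))$ vertices.
\end{theorem}

All implied constants in this paper are absolute. The bound on the order is optimal up
to such a constant, since an interval coloring of a bipartite graph has fewer colors
than the graph has vertices \cite{AK}. For instance, there is a conference in which
nobody has more than $57$ meetings and which can be run without waiting in $57$ slots
or in a million slots, but in no other number of slots. For another such conference,
the possible durations are exactly the primes between $57$ and a million.

Periodic schedules are modelled by a variant due to de Werra and Solot \cite{WS}. A
{\it cyclic interval $t$-coloring} is an edge-coloring with the residues modulo $t$,
all of which are used, such that the edges at every vertex get distinct consecutive
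residues. Let $S_c(G)$ be the set of all $t$ for which $G$ has such a coloring.
Petrosyan and Mkhitaryan \cite{PM} studied this finite set under the name of the
feasible set and gave examples with gaps. Here there is exactly one further restriction.

\begin{theorem}\label{cyclic}
Let $\Delta\geq 89$ and let $S$ be a finite set of integers. There is a graph $G$ of
maximum degree $\Delta$ with $S_c(G)=S$ if and only if every element of $S$ is at least
$\Delta$ and $S$ contains every $t\geq\Delta$ that divides an element of $S$. In this
case $G$ can be chosen planar and bipartite.
\end{theorem}

Sevastianov \cite{S} proved that interval colorability of bipartite graphs is
NP-complete. Our construction gives this for planar bipartite graphs of bounded degree.
It also shows that the shortest duration is as hard to approximate as it could be, up
to a constant factor, even when one valid schedule is supplied.

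\begin{theorem}\label{hard}
\begin{enumerate}
\item It is NP-complete to decide whether a planar bipartite graph of maximum degree
$45$ is interval colorable.
\item There is $\gamma>0$ for which the following problem is NP-hard. Given an
$n$-vertex planar bipartite graph $G$ of maximum degree $57$ and an interval coloring
of $G$ with $T\geq\gamma n$ colors, where $T>57$, distinguish between $S(G)=\{T\}$ and
$S(G)=\{57,T\}$.
\end{enumerate}
\end{theorem}

To prove these theorems we show that interval colorings can imitate any planar system
of short bars folded onto a line, with exact control over the set of colors used. We
then design a system that folds only to prescribed lengths. Two ingredients have
earlier sources. Our rigid graph is a variant with several pendant edges of a graph of
Sevastianov \cite{S}, which is also the building block in \cite{AZ}, and we glue copies
along pendant edges as is done there. The idea of encoding Boolean formulas by short
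bars on a line is due to Saxe \cite{Sa}.

We have not optimized the constants, and the characterization remains open for small
$\Delta$. Some assumption on $\Delta$ is needed: for $\Delta=2$ no spectrum has a gap,
and a bipartite graph of maximum degree $3$ always has an interval coloring with at
most four colors \cite{H}. Our method says nothing about interval thickness, the other
subject of \cite{AZ}, or about the conjecture that biregular bipartite graphs are
interval colorable; see \cite{AG} for both.

Section \ref{prelim} contains the definitions and two lemmas on systems of bars. The
graphs are constructed in Section \ref{constructions}, and the theorems are deduced in
Section \ref{proofs}.

\section{Definitions and preliminary results}\label{prelim}

For integers $i\leq j$ we write $[i,j]=\{i,i+1,\ldots,j\}$, and $\alpha+[i,j]$ is this
interval shifted by $\alpha$. To treat ordinary and cyclic colorings together, we let
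$\Gamma$ denote either $\Z$ or a group $\Z_t$ with $t\geq 89$. In both cases, an integer
of absolute value at most $88$ that vanishes in $\Gamma$ is zero.

A {\it $\Gamma$-coloring} of a graph $G$ is a map $c\colon E(G)\to\Gamma$ under which
the edges at each vertex $v$ get distinct colors $\alpha_v+1,\ldots,\alpha_v+\deg(v)$,
for some $\alpha_v\in\Gamma$. Thus the $\Z$-colorings are the interval colorings, and
the surjective $\Z_t$-colorings are the cyclic interval $t$-colorings. If $c$ is a
$\Gamma$-coloring, then so are $\alpha+c$ and $\alpha-c$ for every $\alpha\in\Gamma$.

A {\it linkage} is a connected loopless multigraph with at least one edge, drawn in the
plane without crossings. Its vertices are called {\it joints} and its edges {\it bars}.
Each bar either has a {\it length} $0$, $1$, or $2$, or is {\it elastic}. A
{\it placement} in $\Gamma$ is a map $p$ from the joints to $\Gamma$ such that
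$p(x)-p(y)=\pm\ell$ for every bar $xy$ of length $\ell$, and
$p(x)-p(y)\in\{\pm1,\pm2\}$ for every elastic bar $xy$. Different joints may have the
same position. A {\it track} is a path $x_0x_1\cdots x_n$, $n\geq 1$, of bars of length
$1$. Its {\it signs} under a placement $p$ are
$$s_i=p(x_i)-p(x_{i-1})\in\{-1,1\},\qquad i\in[1,n].$$

We shall impose conditions on unknowns with values in $\{-1,1\}$. A {\it literal} is an
unknown or its negative. A {\it clause} $\NAE(\ell_1,\ldots,\ell_k)$, where $k\geq 3$,
is the condition that the literals $\ell_1,\ldots,\ell_k$ are not all equal. The first
lemma shows that arbitrary clauses can be imposed on the signs of a track, without
crossings and without moving far from the track.

\begin{lemma}\label{grid}
Let $\Phi$ be a set of clauses, with $\lambda$ occurrences of literals in total, in
unknowns $s_1,\ldots,s_n$ and possibly some auxiliary unknowns. One can construct in
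polynomial time a linkage $K(\Phi)$ with $O((n+\lambda)^2)$ bars, none of them elastic,
that contains a track $x_0\cdots x_n$ and has the following properties:
\begin{enumerate}
\item $K(\Phi)$ can be drawn in a half-disc whose diameter is the track;
\item a placement of the track in $\Gamma$ extends to $K(\Phi)$ if and only if its
signs $s_1,\ldots,s_n$ extend to a solution of $\Phi$;
\item in every placement of $K(\Phi)$ in $\Z$, every joint is within distance $5$ of a
joint of the track.
\end{enumerate}
\end{lemma}

\begin{proof}
We first rewrite $\Phi$ in a standard way. For $k\geq4$, the clause
$\NAE(\ell_1,\ldots,\ell_k)$ holds if and only if some $q\in\{-1,1\}$ satisfies both
$\NAE(\ell_1,\ell_2,q)$ and $\NAE(-q,\ell_3,\ldots,\ell_k)$. The clause
$\NAE(\ell_1,\ell_2,\ell_3)$ holds if and only if $\ell_1+\ell_2+\ell_3+q=0$ for some
$q\in\{-1,1\}$. Using a new unknown $q$ each time, we replace $\Phi$ by $m=O(\lambda)$
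equations, each stating that four literals sum to zero. Let $q_1,\ldots,q_r$, where
$r=O(\lambda)$, be all the auxiliary unknowns that now occur.

Put $N=n+2r$. Rename $s_i$ as $\sigma_i$ for $i\in[1,n]$, and $q_h$ as
$\sigma_{n+2h-1}$ for $h\in[1,r]$. List the $4m$ literals equation by equation, and
write the $j$th of them as $\varepsilon_j\sigma_{i(j)}$ with $\varepsilon_j=\pm1$.

The joints of $K(\Phi)$ are the points $(i,j)\in[0,N]\times[0,4m]$, and $x_i=(i,0)$ for
$i\in[0,n]$. The bars are the following.
\begin{itemize}
\item[(a)] The horizontal edges of the grid, of length $1$, and its vertical edges, of
length $2$.
\item[(b)] For each $j\in[1,4m]$, one diagonal of length $1$. With $i=i(j)$, it joins
$(i,j-1)$ to $(i-1,j)$ if $\varepsilon_j=1$, and $(i-1,j-1)$ to $(i,j)$ if
$\varepsilon_j=-1$.
\item[(c)] For each $h\in[1,m]$, a bar of length $0$ from $(0,4h-4)$ to $(0,4h)$, drawn
to the left of the grid.
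\item[(d)] For each $h\in[1,r]$, a bar of length $0$ from $(n+2h-2,0)$ to $(n+2h,0)$,
drawn below the grid.
\end{itemize}
No cell contains two diagonals, so there are no crossings. The outer face touches the
whole track from below, which gives part 1.

Consider a placement of the bars (a). In one cell, let $\sigma,\sigma'$ be the
increments along the bottom and top sides, and let $2\tau,2\tau'$ be those along the
left and right sides, where $\sigma,\sigma',\tau,\tau'\in\{-1,1\}$. Then
$\sigma-\sigma'=2(\tau-\tau')$ in $\Gamma$, and hence in $\Z$. The left side is $0$ or
$\pm2$ and the right side is $0$ or $\pm4$, so both vanish. Consequently, the
placements of the bars (a) are exactly the maps
\begin{equation}\label{product}
p(i,j)=p(0,0)+(\sigma_1+\cdots+\sigma_i)+2(\tau_1+\cdots+\tau_j)
\end{equation}
with arbitrary $\sigma_1,\ldots,\sigma_N,\tau_1,\ldots,\tau_{4m}\in\{-1,1\}$.

The $j$th bar in (b) requires $2\tau_j-\varepsilon_j\sigma_{i(j)}=\pm1$, which means
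that $\tau_j$ equals the $j$th literal. The $h$th bar in (c) requires
$\tau_{4h-3}+\cdots+\tau_{4h}=0$, which is then the $h$th equation. The $h$th bar in (d)
requires $\sigma_{n+2h}=-\sigma_{n+2h-1}$, and nothing else restricts $\sigma_{n+2h}$.
This proves part 2.

By (c), every sum $\tau_1+\cdots+\tau_j$ lies in $[-2,2]$, so $|p(i,j)-p(i,0)|\leq4$ by
\eqref{product}. By (d), $|p(i,0)-p(x_n)|\leq1$ for $i>n$. This proves part 3.
\end{proof}

Next we build a linkage that works like a folding ruler with prescribed stops.

\begin{lemma}\label{ruler}
Let $M$ be a nonempty finite set of integers that are at least $2$, and let $n=\max M$.
There is a linkage $L(M)$ with $O(n)$ bars, none of them elastic, and with a
distinguished bar $x_0x_2$ of length $2$, such that the following holds. The images of
the placements $p$ in $\Z$ with $p(x_0)=0$ and $p(x_2)=2$ are exactly the intervals
$$[-5,m+5],\qquad m\in M.$$
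Suppose in addition that $2\in M$, that $n\geq3$, and that $\Psi$ is a 3-SAT formula with
$k\geq 1$ clauses. Then one can construct, in time polynomial in $n$ and $k$, a linkage
$L(M,\Psi)$ with $O(n+k^2)$ bars that has the above property for $M$ if $\Psi$ is
satisfiable, and for $M\setminus\{2\}$ otherwise.
\end{lemma}

\begin{proof}
Draw a track $x_0\cdots x_n$ on a horizontal line, and draw a bar $x_0x_2$ of length $2$
below it. For $i\in[1,n-2]$ consider the clauses
$$\NAE(-s_i,s_{i+1},s_{i+2})\qquad\text{and, if } i+1\notin M,\qquad
\NAE(s_i,s_{i+1},-s_{i+2}).$$
For each $j\geq0$ with $2j+1\leq n-2$, the clauses with $i\in\{2j+1,2j+2\}$ involve only
the part of the track from $x_{2j}$ to $x_{\min\{2j+4,n\}}$. Attach the linkage of Lemma
\ref{grid} for these clauses to this part, above the line if $j$ is even and below it if
$j$ is odd. Each of these linkages has bounded size. Two half-discs on the same side
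share at most one joint, and those below the line begin at $x_2$, so no crossings arise.

Finally, attach to each $x_i$ its own copy of the following planar linkage. It has joints
$y_{-5},\ldots,y_5$, where $y_0=x_i$, bars $y_hy_{h+1}$ of length $1$, and bars
$y_hy_{h+2}$ of length $2$. This copy can be placed for any position of $x_i$. The bars
of length $2$ keep it straight, so it always occupies exactly the positions
$p(x_i)+[-5,5]$. This completes $L(M)$.

Say that the track {\it turns} at $i\in[1,n-1]$ if $s_i\neq s_{i+1}$. The bar $x_0x_2$
says that there is no turn at $1$. The first kind of clause says that a turn at $i$ is
followed by a turn at $i+1$. Thus the turns are at $m,m+1,\ldots,n-1$ for some
$m\in[2,n]$, where $m=n$ means that there are none. The second kind of clause then says
precisely that $m\in M$. The attached linkages share no joints outside the track, so by
Lemma \ref{grid} every $m\in M$ arises from a placement of $L(M)$.

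If $p(x_0)=0$ and $p(x_2)=2$, then $p(x_i)=i$ for $i\leq m$, and the later joints of the
track alternate between $m-1$ and $m$. Hence the track occupies $[0,m]$ and the joints
$y_h$ occupy $[-5,m+5]$. All other joints lie in this interval by part 3 of Lemma
\ref{grid}.

To obtain $L(M,\Psi)$, introduce an auxiliary unknown for each variable of $\Psi$, and
regard a literal as true if it equals $s_2$. For each clause
$\ell_1\vee\ell_2\vee\ell_3$ of $\Psi$, add
$$\NAE(-s_2,s_3,\ell_1,\ell_2,\ell_3)$$
to the clauses used for $j=0$. If $m>2$, then $s_3=s_2$ and the new clauses hold for all
values of the auxiliary unknowns. If $m=2$, then $s_3=-s_2$ and the new clauses say that
$\Psi$ is satisfied.
\end{proof}

\section{Construction of a graph imitating a given linkage}\label{constructions}

\subsection{Construction and properties of the graph $R(a,b)$}

Let $a,b\geq14$ be integers. To form the graph $R(a,b)$, start with a path
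$w_{-4}w_{-3}\cdots w_4$ and give $w_i$ a new neighbor $z_i$ for each $i\in[-3,3]$. Add
disjoint sets $V_-$, $V_0$, $V_+$ of $a$, $17$, and $b$ new vertices. Join $w_{-4}$ to
all of $V_-$, join $z_1$ to all of $V_0$, and join $w_4$ to all of $V_+$. So far we have
a tree. Finally, add a vertex $u$ adjacent to all of $V_-\cup V_0\cup V_+$; see Figure
\ref{fig}.

We write $e_{2i}=w_iz_i$. The pendant edges are the edges $e_j$ with
$$j\in I=\{-6,-4,-2,0,4,6\},$$
and they reach the outer face in this order. The graph is bipartite, one class
consisting of $u$, the $w_i$ with $i$ even, and the $z_i$ with $i$ odd. Its maximum
degree is $\deg(u)=a+b+17$. We put $R=R(14,14)$, so $R$ has maximum degree $45$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.35cm,y=0.95cm,
  dot/.style={circle,fill,inner sep=1.5pt},
  bag/.style={draw,rounded corners,minimum width=1.3cm}]
\foreach \i [count=\k] in {-4,...,4} {
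  \node[dot] (w\k) at (\i,0) {};
  \node[below left] at (\i,0) {\small $w_{\i}$};}
\draw (w1)--(w9);
\foreach \i/\j in {-3/-6,-2/-4,-1/-2,0/0,2/4,3/6} {
  \draw (\i,0)--(\i,1) node[midway,right] {\small $e_{\j}$};
  \node[dot] at (\i,1) {};}
\node[dot,label=right:{\small $z_1$}] (z) at (1,-1) {};
\node[bag] (A) at (-4,-2) {$V_-$};
\node[bag] (B) at (1,-2) {$V_0$};
\node[bag] (C) at (4,-2) {$V_+$};
\node[dot,label=below:{$u$}] (u) at (1,-3.3) {};
\draw (w6)--(z);
\draw[line width=1.6pt] (w1)--(A) (z)--(B) (w9)--(C) (A)--(u) (B)--(u) (C)--(u);
\end{tikzpicture}
\caption{The graph $R(a,b)$. A thick line joins a vertex to all vertices of a set.}
\label{fig}
\end{figure}

The next lemma says that the colors of the pendant edges are fixed up to a shift and a
reflection. Its proof follows Sevastianov's idea of comparing the degree of one vertex
with degree sums along paths that avoid it.

\begin{lemma}\label{rod}
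Suppose that $\Gamma=\Z$ or $a=b=14$. For every $\Gamma$-coloring $c$ of $R(a,b)$ there
are $\alpha\in\Gamma$ and $\varepsilon\in\{-1,1\}$ such that
\begin{enumerate}
\item $c(e_j)=\alpha+\varepsilon j$ for all $j\in I$;
\item if $\Gamma=\Z$, the set of colors used is
$\{\alpha+\varepsilon j : j\in[-8-a,8+b]\}$.
\end{enumerate}
Conversely, every pair $(\alpha,\varepsilon)$ arises from some $\Gamma$-coloring.
\end{lemma}

\begin{proof}
For the converse it is enough to give an interval coloring with $\alpha=0$ and
$\varepsilon=1$, since it can be reflected, shifted, and reduced modulo $t$. Let
$c(w_iw_{i+1})=2i+1$ and $c(w_iz_i)=2i$. Name the vertices of $V_-$, $V_0$, and $V_+$ as
$v_j$, with $j$ in $[-8-a,-9]$, $[-8,8]$, and $[9,8+b]$, respectively. Let $c(uv_j)=j$,
and give the other edge at $v_j$ the color
$$\begin{cases}
j-1 & \text{if } j\geq9 \text{ or } j\in\{-7,-5,-3,-1,1\},\\
j+1 & \text{otherwise.}
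\end{cases}$$
Then $u$, $w_{-4}$, $z_1$, and $w_4$ see the intervals $[-8-a,8+b]$, $[-7-a,-7]$,
$[-8,9]$, and $[7,7+b]$, each color once. The condition at the other vertices is
immediate.

Now let $c$ be any $\Gamma$-coloring, and put $D=\deg(u)-1=a+b+16$. Let $uv$ and $uv'$
carry the first and the last color at $u$, so that $c(uv')-c(uv)=D$. Let $P$ be the path
from $v$ to $v'$ in the tree $R(a,b)-u$. Walk from the edge $uv$ along $P$ to the edge
$v'u$. At each vertex $x$ of $P$ the color changes by an integer $d_x$ with
$|d_x|\leq\deg(x)-1$, where degrees are taken in $R(a,b)$. The sum
$W=\sum_{x\in V(P)}(\deg(x)-1)$ depends only on the sets containing $v$ and $v'$:
$$\begin{array}{c|cccccc}
\text{sets} & V_-,V_- & V_0,V_0 & V_+,V_+ & V_-,V_0 & V_0,V_+ & V_-,V_+\\ \hline
W & a+2 & 19 & b+2 & a+29 & b+25 & a+b+16
\end{array}$$
As $a,b\geq14$, we have $W\leq D$, with equality only in the last case.

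The integer $D-\sum d_x$ lies in $[0,2D]$ and vanishes in $\Gamma$. It is therefore zero,
because either $\Gamma=\Z$ or $2D=88$. It follows that $W=D$ and that $d_x=\deg(x)-1$ for
every vertex $x$ of $P$. Replacing $c$ by $-c$ if necessary, which interchanges $v$ and
$v'$, we may assume that $v\in V_-$ and $v'\in V_+$. The color then increases by $2$ at
each of $w_{-3},\ldots,w_3$, so after a shift we have $c(w_iw_{i+1})=2i+1$. For
$i\in[-3,3]$, the vertex $w_i$ has degree $3$ and sees $2i-1$ and $2i+1$. Thus
$c(w_iz_i)=2i$, which proves part 1.

Let $\Gamma=\Z$. Since $d_x=\deg(x)-1$ along $P$, the vertex $w_{-4}$ sees $[-7-a,-7]$,
the vertex $w_4$ sees $[7,7+b]$, and $u$ sees $[-8-a,8+b]$. The vertex $z_1$ has degree
$18$ and sees the color $2$, so its colors lie in $[-15,19]$. Hence every color used
appears at $u$, which proves part 2.
\end{proof}

\subsection{Construction and properties of the graph $G(L)$}

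Let $wz$ and $w'z'$ be pendant edges with leaves $z$ and $z'$. To {\it splice} them is to
delete $z$ and $z'$ and to add the edge $ww'$, which takes the place of both. The
remaining vertices keep their degrees, and a leaf imposes no condition on a coloring.
Thus, if a graph is spliced together from disjoint pieces, its $\Gamma$-colorings are
exactly the families of $\Gamma$-colorings of the pieces that agree on spliced edges.

We first build a graph that copies a color. Draw $k$ copies $R_1,\ldots,R_k$ of $R$ in a
row, the odd-numbered ones as in Figure \ref{fig} and the even-numbered ones as its
mirror image. For each $i<k$, splice the edge $e_j$ of $R_i$ with the edge $e_j$ of
$R_{i+1}$, for $j=4,6$ if $i$ is odd and for $j=-4,-6$ if $i$ is even. Call the result
$J_k$, and call the edge $e_0$ of $R_i$ its $i$th {\it terminal}.

The two new edges between consecutive copies can be drawn as nested arcs. So $J_k$ is
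planar, and its terminals reach the outer face in their natural order. It is bipartite,
with the classes of $R$ interchanged from each copy to the next. In particular, the
non-leaf ends of consecutive terminals lie in opposite classes.

\begin{lemma}\label{chain}
In every $\Gamma$-coloring of $J_k$ all terminals have the same color $\alpha$, and every
$\alpha\in\Gamma$ occurs. If $\Gamma=\Z$, the set of colors used is $\alpha+[-22,22]$.
\end{lemma}

\begin{proof}
Let $(\alpha_i,\varepsilon_i)$ be the pair given by Lemma \ref{rod} for $R_i$. The
colorings of $R_i$ and $R_{i+1}$ agree on the spliced edges if and only if
$\alpha_i+\varepsilon_ij=\alpha_{i+1}+\varepsilon_{i+1}j$ for two values of $j$ that
differ by $2$. Subtracting the two equations gives $2\varepsilon_i=2\varepsilon_{i+1}$.
So the colorings agree if and only if
$(\alpha_i,\varepsilon_i)=(\alpha_{i+1},\varepsilon_{i+1})$, and the statement follows
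from Lemma \ref{rod}.
\end{proof}

Now let $L$ be a linkage. For each joint $x$ of degree $d$, take a copy $J(x)$ of
$J_{2d}$. For each bar, take a graph with two terminals according to the following
table, and assign one terminal to each end of the bar.
$$\begin{array}{l|l|l}
\text{bar} & \text{graph} & \text{terminals}\\ \hline
\text{length } 0 & J_2 & \text{its two terminals}\\
\text{length } 1 & K_{1,2} & \text{both edges}\\
\text{length } 2 & R & e_0 \text{ and } e_{-2}\\
\text{elastic} & K_{1,3} & \text{two of the three edges}
\end{array}$$
Fix a proper black-white vertex coloring of each of these pieces. Number the bars at each
joint $x$ by $1,\ldots,d$ in their cyclic order. Splice the terminal of the $i$th bar
that is assigned to $x$ with terminal $2i-1$ or terminal $2i$ of $J(x)$, choosing the one
for which the new edge has a black end and a white end. The resulting graph is $G(L)$.

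\begin{lemma}\label{imitate}
If $L$ has $q$ bars, then $G(L)$ is a planar bipartite graph with maximum degree $45$ and
$O(q)$ vertices. For a $\Gamma$-coloring $c$ of $G(L)$, let $p_c(x)$ be the common color
of the terminals of $J(x)$. Then the following properties hold:
\begin{enumerate}
\item the maps $p_c$ are exactly the placements of $L$ in $\Gamma$;
\item if $\Gamma=\Z$, the set of colors used is $[\min p_c-22,\ \max p_c+22]$, and all of
these colors appear on the graphs $J(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph is connected because $L$ is, and it is bipartite by the choice of terminals. It
is simple because distinct terminals of $J(x)$ have no common vertex. To draw it, put
$J(x)$ in a small disc around $x$, and put the graph of each bar in a thin strip along
that bar. The chosen terminals leave the disc in the cyclic order of the bars, so there
are no crossings. The bounds on the degree and the order are clear.

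Consider the graph of one bar. The pairs of colors that its terminals can take are
exactly the pairs of positions allowed for the ends of the bar. For length $0$ this is
Lemma \ref{chain}, for length $2$ it is Lemma \ref{rod}, and for the two stars it follows
from the definition of a $\Gamma$-coloring. Together with Lemma \ref{chain} for the
graphs $J(x)$, this proves part 1.

Let $\Gamma=\Z$. The colors on $J(x)$ form the interval $p_c(x)+[-22,22]$. Since $L$ is
connected and adjacent joints are at distance at most $2$, the union of these intervals
is the interval in part 2. Each color on the graph of a bar is within $22$ of the color
of one of its terminals, so it lies in this union as well.
\end{proof}

\begin{remark}
For $\Gamma=\Z$, one bar of length $2$ may be represented by $R(a,b)$ in place of $R$,
again with terminals $e_0$ and $e_{-2}$. By Lemma \ref{rod}, the proof of part 1 is
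unchanged. The graph remains planar and bipartite, and its maximum degree becomes
$a+b+17$. The colors used are those in part 2 together with those on $R(a,b)$.
\end{remark}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
A proper edge-coloring of a graph of maximum degree $\Delta$ has at least $\Delta$
colors, so the condition is necessary.

For the converse, first let $S$ be nonempty, and put $M=\{t-\Delta+2 : t\in S\}$. Take
the linkage $L(M)$ of Lemma \ref{ruler}. Let $G$ be the graph $G(L(M))$, modified as in
the remark by representing the bar $x_0x_2$ by $R(\Delta-36,19)$, with $e_{-2}$ assigned
to $x_0$ and $e_0$ assigned to $x_2$. Then $G$ is planar and bipartite, has maximum
degree $\Delta$, and has $O(\max M+\Delta)=O(\max S)$ vertices.

Shifts and reflections do not change the number of colors, so it suffices to consider
interval colorings $c$ with $p_c(x_0)=0$ and $p_c(x_2)=2$. By Lemmas \ref{ruler} and
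\ref{imitate}, the image of $p_c$ is $[-5,m+5]$ for some $m\in M$, and every $m\in M$
occurs. On $R(\Delta-36,19)$ we have $\alpha=2$ and $\varepsilon=1$, so by Lemma
\ref{rod} its colors form the interval $[30-\Delta,29]$. Since $\Delta\geq57$ and
$m\geq2$,
$$c(G)=[30-\Delta,29]\cup[-27,m+27]=[30-\Delta,m+27].$$
Thus $|c(G)|=m+\Delta-2$, and $S(G)=S$.

If $S$ is empty, apply the same construction to $L(\{2\})$ with an additional bar of
length $0$ parallel to $x_0x_2$. This linkage has no placement, so the graph has no
interval coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let a graph of maximum degree $\Delta$ have a cyclic interval $m$-coloring. Then
$m\geq\Delta$. If $t\geq\Delta$ divides $m$, reduce all colors modulo $t$. The colors at
each vertex stay consecutive and distinct, and all residues modulo $t$ are used. So the
conditions are necessary.

Now let $S$ satisfy the conditions, and fix a positive even integer $n$ that is at least
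every element of $S$. For $m\in S$, let $d_m\in\{1,2\}$ be such that $m-d_m$ is even.
Choose a vector $\sigma^m\in\{-1,1\}^{n+4}$ whose first $n$ entries sum to $m-d_m$ and
whose last four entries sum to $2d_m$. Let $\Phi$ consist of the clauses
$$\NAE(\sigma_1s_1,\ldots,\sigma_{n+4}s_{n+4})$$
for all $\sigma\in\{-1,1\}^{n+4}$ that are not of the form $\pm\sigma^m$ with $m\in S$.
Such a clause excludes only $\sigma$ and $-\sigma$, so the solutions of $\Phi$ are
exactly the vectors $\pm\sigma^m$. Let $L$ be the linkage $K(\Phi)$ of Lemma \ref{grid}
together with two elastic bars $x_0x_n$ and $x_0x_{n+4}$, drawn on the free side of the
track.

Let $t\geq\Delta$. We claim that $L$ has a placement in $\Z_t$ if and only if $t$ divides
an element of $S$. By Lemma \ref{grid}, the placements of the track that extend to
$K(\Phi)$ are those with sign vector $\pm\sigma^m$ for some $m\in S$. After a shift and a
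reflection,
$$p(x_0)=0,\qquad p(x_n)=m-d_m,\qquad p(x_{n+4})=m+d_m.$$
The elastic bars require that $m-d_m=-g$ and $m+d_m=g'$ in $\Z_t$, for some
$g,g'\in\{\pm1,\pm2\}$. In that case $g+g'=2d_m$ in $\Z_t$, and hence in $\Z$. This
forces $g=g'=d_m$, so $t$ divides $m$. Conversely, if $t$ divides $m$, then $g=g'=d_m$
works. This proves the claim. Note also that in such a placement the track visits every
residue modulo $t$, because it moves by unit steps through a total displacement of
$m+d_m>t$.

The graph $G(L)$ has a leaf, for example at an edge $e_{-2}$ of any $J(x)$. Let $G$ be
obtained by attaching $\Delta-1$ new pendant edges to one leaf. Then $G$ is planar and
bipartite with maximum degree $\Delta$. For $t\geq\Delta$, every $\Z_t$-coloring of
$G(L)$ extends to $G$, and every $\Z_t$-coloring of $G$ restricts to one of $G(L)$. By
Lemma \ref{imitate} and the claim, $G$ has a $\Z_t$-coloring exactly when $t$ divides an
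element of $S$. Such a coloring is surjective, since the position of each joint is a
color. Therefore
$$S_c(G)=\{t\geq\Delta : t \text{ divides an element of } S\}=S,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
We reduce from 3-SAT, which is NP-complete \cite{Ka}. Let $\Psi$ be a 3-SAT formula with
$k\geq1$ clauses.

The problem in part 1 is in NP, because the colors can be shifted into $[1,|E(G)|]$. Take
a track with a single sign $s_1$, and an auxiliary unknown for each variable of $\Psi$.
Let $\Phi$ contain $\NAE(-s_1,\ell_1,\ell_2,\ell_3)$ for each clause
$\ell_1\vee\ell_2\vee\ell_3$ of $\Psi$. Regarding a literal as true if it equals $s_1$,
we see that $\Phi$ has a solution if and only if $\Psi$ is satisfiable. By Lemmas
\ref{grid} and \ref{imitate}, this happens if and only if $G(K(\Phi))$ is interval
colorable. This graph is planar and bipartite, has maximum degree $45$, and is
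constructed in polynomial time.

For part 2, let $M=\{2,k^2+2\}$ and $T=k^2+57$. Construct $G$ as in the proof of Theorem
\ref{main}, with $\Delta=57$ and with $L(M,\Psi)$ in place of $L(M)$. Then $G$ has $O(T)$
vertices, which gives the constant $\gamma$. By Lemma \ref{ruler} and the computation in
that proof, $S(G)=\{57,T\}$ if $\Psi$ is satisfiable, and $S(G)=\{T\}$ otherwise.

It remains to supply a coloring with $T$ colors. Set all signs of the track and all
unknowns for the variables of $\Psi$ equal to $1$. This satisfies every clause in the
proof of Lemma \ref{ruler}. The unknowns introduced in the proof of Lemma \ref{grid} can
then be chosen one at a time, and \eqref{product} gives the positions of the joints in
the grids. Finally, each copy of $R(a,b)$ is given a shifted and possibly reflected copy
of the explicit coloring from Lemma \ref{rod}. All of this takes polynomial time.
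\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. S. Asratian and R. R. Kamalian, Interval colorings of edges of a
multigraph, {\it Applied Mathematics} 5, Yerevan State University (1987), 25--34 (in
Russian). English translation: arXiv:1401.8079.

\bibitem{AG} M. Axenovich, A. Gir\~ao, L. Hollom, J. Portier, E. Powierski, M. Savery,
Y. Tamitegama, and L. Versteegen, A note on interval colourings of graphs,
arXiv:2303.04782.

\bibitem{AZ} M. Axenovich and M. Zheng, Interval colorings of graphs -- coordinated and
unstable no-wait schedules, {\it J. Graph Theory} (2023), doi:10.1002/jgt.23003;
arXiv:2205.05947.

\bibitem{H} H. M. Hansen, {\it Scheduling with minimum waiting periods}, Master's thesis,
Odense University, 1992 (in Danish).

\bibitem{K} R. R. Kamalian, Interval colorings of complete bipartite graphs and trees,
preprint, Computing Centre of the Academy of Sciences of the Armenian SSR, 1989 (in
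Russian).

\bibitem{Ka} R. M. Karp, Reducibility among combinatorial problems, in {\it Complexity of
Computer Computations}, Plenum Press, 1972, 85--103.

\bibitem{L} Y.-C. Lin, The Takagi function and the maximum span of interval
edge-colorings, arXiv:2612.05310.

\bibitem{PKT} P. A. Petrosyan, H. H. Khachatrian, and H. G. Tananyan, Interval
edge-colorings of Cartesian products of graphs I, {\it Discuss. Math. Graph Theory} 33
(2013), 613--632.

\bibitem{PM} P. A. Petrosyan and S. T. Mkhitaryan, Interval cyclic edge-colorings of
graphs, arXiv:1411.0290.

\bibitem{Sa} J. B. Saxe, Embeddability of weighted graphs in $k$-space is strongly
NP-hard, in {\it Proc. 17th Allerton Conference on Communication, Control, and
Computing}, 1979, 480--489.

\bibitem{S} S. V. Sevastianov, Interval colorability of the edges of a bipartite graph,
{\it Metody Diskretnogo Analiza} 50 (1990), 61--72 (in Russian).

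\bibitem{WS} D. de Werra and Ph. Solot, Compact cylindrical chromatic scheduling,
{\it SIAM J. Discrete Math.} 4 (1991), 528--534.

\end{thebibliography}

\end{document}
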